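\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\End}{End}
\newcommand{\der}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sphere}{{\mathbb{S}^{d-1}}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

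\title[Electromagnetic Scattering and Rigidity of the Ball]{Electromagnetic Scattering at Low Energy and Rigidity of the Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a smooth perfect conductor in $\R^3$ with the same electromagnetic scattering phase as a ball is a ball. No assumption is made on the number of components, the genus, or the curvature. The same holds for differential forms of any degree in any dimension $d\geq 3$. The usual isoperimetric argument does not apply to Maxwell's equations, because the heat invariants contain no area term. We replace it by a sharp lower bound for the scattering phase at low energy in terms of the volume. This bound follows from a chain of inequalities between the polarisabilities of the obstacle in consecutive form degrees, and equality forces every component to be strictly convex. We also show that the ball has strictly the largest volume among all conductors with the same non-zero resonances, and that it is determined by its resonances when the static modes are counted.
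\end{abstract}

\maketitle

{\small
\tableofcontents}

\section{Introduction and Setting}

The extent to which the spectrum of a geometric operator determines the underlying shape is a basic question in analysis and in physics (\cite{Kac}). The first test case is always the ball. For the Dirichlet or Neumann Laplacian on a bounded domain the first two heat invariants are the volume and the area of the boundary, so the isoperimetric inequality singles out the ball. Outside an obstacle the spectrum is continuous. The counting function is then replaced by the scattering phase and the eigenvalues by the resonances. The Birman-Krein formula recovers the heat invariants from the scattering phase, and for scalar waves the same argument goes through.

For the electromagnetic field this argument breaks down. The contributions of the two polarisations to the area term cancel (\cite{BB}). The first heat invariants of a perfect conductor were computed by Bernasconi, Graf and Hasler (\cite{BGH}). If the conductor has $N$ components, total genus $g$, and mean curvature $H$, then the first three non-zero invariants that can be read off from the scattering phase are the volume, the integral of $H$, and
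\begin{equation}\label{mixed}
 \frac{3}{256\pi}\int H^2-\frac{9}{16}N-\frac{7}{16}g .
\end{equation}
The Minkowski inequality between the first two fails for general non-convex bodies. In the third, an excess of Willmore energy can be compensated by topology. In this paper we prove that the scattering phase nevertheless determines the ball among all smooth conductors. To our knowledge this had not been decided before. The missing information is found at the bottom of the continuous spectrum.

The closest earlier results concern scalar waves. Hassell and Zworski (\cite{HZ}) proved resonant rigidity of the ball for the Dirichlet problem in $\R^3$. Christiansen (\cite{Chr}) proved it for the Neumann problem in all odd dimensions. Zelditch (\cite{Zel}) treated a class of symmetric analytic obstacles in the plane, and we refer to \cite{DH} for a survey. Scattering theory for differential forms, including its analytic structure at zero energy and the Birman-Krein formula, was developed by Strohmaier and Waters (\cite{SW1,SW2}). We use their results as stated in Sections \ref{secamp} and \ref{secheat}.

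Low energy scattering is governed by polarisabilities, and inequalities for these have a long history. Polarisation and virtual mass in $\R^3$ were studied by Schiffer and Szeg\H{o} (\cite{SS}). Schiffer (\cite{Sch}) bounded their mean values from below by the volume, and further isoperimetric inequalities for them were given by Payne and Philippin (\cite{PP}). Estimating such energies pointwise in Fourier space goes back to the work of Hashin and Shtrikman (\cite{HS}) and its later developments. The extremal domains are related to Eshelby's uniformity property by Kang and Milton (\cite{KM}) and Liu (\cite{Liu}). Liu also constructed domains with this property that have several components. For this reason the case of equality in our low energy bound requires a separate argument.

\subsection{Precise setup and notations}

Let $d\geq 3$. An \emph{obstacle} is a non-empty bounded open set $\calO\subset\R^d$ with smooth boundary such that $M=\R^d\setminus\calO$ is connected. We write $M^\circ$ for the interior of $M$ and $|\calO|$ for the volume. The unit normal pointing out of $\calO$ is $\nu$, and $H=\operatorname{div}_{\partial\calO}\nu$ is the sum of the principal curvatures. Forms are identified with functions taking values in $\Lambda^q=\Lambda^q\C^d$. The dot denotes the bilinear extension of the Euclidean inner product. Exterior and interior multiplication by $\xi\in\R^d$ are denoted by $\varepsilon_\xi$ and $\iota_\xi$, and by $\varepsilon_j,\iota_j$ for the $j$-th basis vector. Unlabelled norms of forms are norms in $L^2(\R^d)$.

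Let $\overline\der_0$ be the closure in $L^2(M)$ of $\der$ on $C_0^\infty(M^\circ)$. The Hodge Laplacian with relative boundary conditions is $\overline\der_0\overline\der_0^{\,*}+\overline\der_0^{\,*}\overline\der_0$, and $\Delta_q$ is its restriction to $q$-forms. Its scattering matrix $S_q(\lambda)=\id+A_q(\lambda)$ acts on $L^2(\sphere;\Lambda^q)$. It commutes with $\varepsilon_\omega$ and $\iota_\omega$, where $\omega$ is the variable on the sphere (\cite[Prop.~2.6]{SW1}). In particular $S_p(\lambda)$ preserves the subspace of transversal forms, defined by $\iota_\omega\Phi(\omega)=0$. Its restriction $\id+A^t_p(\lambda)$ to this subspace is the scattering matrix of the Maxwell system
$$
 \delta\der E=\lambda^2E,\qquad E|_{\partial\calO,\mathrm{tan}}=0
$$
for a $p$-form $E$ (\cite{SW2}). For $0\leq p\leq d-1$ we put
$$
 s_p(\lambda)=\det\big(\id+A_p^t(\lambda)\big),\qquad \sigma_p(\lambda)=\frac{1}{2\pi\rmi}\log s_p(\lambda),
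$$
where $\sigma_p$ is continuous on $[0,\infty)$ and $\sigma_p(0)=0$. We call $\sigma_p$ the \emph{Maxwell scattering phase} in degree $p$. The cases $p=0$ and $p=d-1$ are the Dirichlet and Neumann problems. The case $d=3$, $p=1$ describes electromagnetic waves outside a perfect conductor. The scattering phase of $\Delta_q$ itself is $\sigma_q+\sigma_{q-1}$, with $\sigma_{-1}=\sigma_d=0$. A superscript will indicate the obstacle when necessary.

We now define the static quantities. Let
$$
 \calD^p=\{U\in L^2(\R^d;\Lambda^p)\mid \der U\in L^2\}.
$$
For real $v\in\Lambda^q$ set
\begin{align*}
 \alpha_q(v)&=\inf\big\{\|F\|^2 \;\big|\; F\in\calD^q,\ \der F=0,\ F=v\text{ on }\calO\big\},&&1\leq q\leq d,\\
 \gamma_q(v)&=\inf\big\{\|\der U\|^2 \;\big|\; U\in\calD^{q-1},\ U=\tfrac1q\iota_xv\text{ on }\calO\big\},&&2\leq q\leq d.
\end{align*}
These are quadratic forms in $v$. Since $\der(\frac1q\iota_xv)=v$ we have $\gamma_q\geq\alpha_q$. In the definition of $\gamma_q$ one may replace $\frac1q\iota_xv$ by any smooth primitive of $v$ on $\R^d$. Indeed, two primitives differ by an exact form $\der\eta$, and $\eta$ can be cut off away from $\overline\calO$. The \emph{mean polarisabilities} are
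$$
 \overline\alpha_q=\binom dq^{-1}\tr\alpha_q,\qquad \overline\gamma_q=\binom dq^{-1}\tr\gamma_q .
$$
Every $d$-form is closed, so $\overline\alpha_d=|\calO|$.

\begin{example}
Let $d=3$. Then $\alpha_1$ is the electric polarisability of a conductor whose components are all uncharged, and $-\gamma_2$ is its magnetic polarisability. The latter includes the currents induced around the handles of $\calO$. These currents are absent from $\alpha_2$, which is the virtual mass plus the volume.
\end{example}

\begin{definition}
Let $\phi$ be the solution of $\sum_j\partial_j^2\phi=1_\calO$ that vanishes at infinity. We call $\calO$ an \emph{isotropic Eshelby inclusion} if $\Hess\phi=\frac1d\,\id$ in $\calO$.
\end{definition}

Every ball is an isotropic Eshelby inclusion.

\subsection{Statement of the main theorems}

\begin{theorem}\label{mainrigid}
Let $\calO\subset\R^d$, $d\geq3$, be an obstacle and let $B$ be a ball. Suppose that one of the following holds.
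\begin{itemize}
 \item For some $0\leq p\leq d-1$ we have $\sigma_p^\calO=\sigma_p^B$.
 \item For some $0\leq q\leq d$ the operators $\Delta_q$ outside $\calO$ and outside $B$ have the same scattering phase.
\end{itemize}
Then $\calO$ is a translate of $B$. In particular a perfectly conducting ball in $\R^3$ is determined by its electromagnetic scattering phase.
\end{theorem}

The content of the theorem lies in the cases $d=2p+1$ and $d=2q$, where the area term vanishes. There the proof rests on the following isoperimetric inequality. Put
$$
 \kappa_{d,p}=\binom{d-1}{p}\frac{|\sphere|}{d\,(2\pi)^d}=\binom{d-1}{p}\frac{(4\pi)^{-d/2}}{\Gamma(\frac d2+1)},
$$
so that $-\kappa_{d,p}|\calO|\lambda^d$ is the Weyl term of $\sigma_p$.

\begin{theorem}\label{mainlow}
Let $1\leq p\leq d-1$. Then the limit $m_p(\calO)=\lim_{\lambda\to0_+}\lambda^{-d}\sigma_p(\lambda)$ exists, and
$$
 m_p(\calO)=\frac d2\,\kappa_{d,p}\,\big(\overline\alpha_p-\overline\gamma_{p+1}\big)\;\geq\;\frac{d^2}{2p(p+1)}\,\kappa_{d,p}\,|\calO| .
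$$
Equality holds if and only if $\calO$ is an isotropic Eshelby inclusion. In that case every component of $\calO$ is strictly convex.
\end{theorem}

For a perfect conductor in $\R^3$ the inequality reads $m_1(\calO)\geq\frac{3}{4\pi^2}|\calO|$. The electric and magnetic contributions to $m_p$ have opposite signs, so lower bounds for each of them are not sufficient. They have to be compared with each other.

\begin{theorem}\label{mainchain}
For every obstacle
$$
 \overline\alpha_1\geq 2\overline\gamma_2\geq2\overline\alpha_2\geq3\overline\gamma_3\geq3\overline\alpha_3\geq\dots\geq d\,\overline\gamma_d\geq d\,\overline\alpha_d=d\,|\calO| .
$$
If $p\,\overline\alpha_p=(p+1)\overline\gamma_{p+1}$ for one $1\leq p\leq d-1$, then $\calO$ is an isotropic Eshelby inclusion. For such an inclusion all terms of the chain are equal.
\end{theorem}

For $d=3$ the terms $\overline\alpha_1$ and $\overline\alpha_2$ are the classical quantities of \cite{SS,Sch,PP}, and we claim no novelty for the inequalities between these two and the volume. The application needs the larger quantities $\overline\gamma_q$, which depend on the topology, and it needs the case of equality for disconnected obstacles.

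If $d$ is odd, then $s_p$ is meromorphic on $\C$. By the \emph{non-zero resonances} in degree $p$ we mean its poles, counted with their order. For $d=3$, $p=1$ we also count $\lambda=0$ as a resonance. Its multiplicity is the dimension $\dim\ker\Delta_1+\dim\ker\Delta_2$ of the space of static electromagnetic fields of finite energy.

\begin{theorem}\label{mainres}
Let $d$ be odd and $1\leq p\leq d-1$. Suppose that $\calO$ has the same non-zero resonances in degree $p$ as a ball $B$.
\begin{itemize}
 \item We have $|\calO|\leq|B|$, with equality only if $\calO$ is a translate of $B$.
 \item If $d=3$, $p=1$, and the multiplicities of the resonance at zero also agree, then $\calO$ is a translate of $B$.
\end{itemize}
\end{theorem}

\subsection{Plan of the paper}

Section \ref{secamp} expresses the transversal scattering amplitude through an energy form. In Section \ref{seczero} we compute its leading term at zero. Section \ref{secpol} contains the comparison of consecutive degrees and the geometry of the extremal obstacles. The heat invariants are collected in Section \ref{secheat}, and Section \ref{secres} shows that the resonances determine the phase up to one constant. The main theorems are deduced in Section \ref{secproofs}.

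\subsection{Possible generalisations}

Two natural questions are not answered here. We do not know whether the non-zero resonances alone determine a perfectly conducting ball. By Theorem \ref{mainres} a counterexample would have smaller volume than the ball and would be disconnected or of positive genus. We also do not know whether the non-zero eigenvalues of a perfectly conducting cavity determine the ball among cavities of arbitrary topology. The coefficient $m_p$ has no evident counterpart for the interior problem.

\section{The scattering amplitude as an energy}\label{secamp}

Choose $\chi\in C^\infty(\R^d)$ that vanishes near $\overline\calO$ and equals one outside a compact set. Choose a real $\psi\in C_0^\infty(\R^d)$ that equals one near $\supp(1-\chi)$. We write $\Delta=\der\delta+\delta\der$ for the differential expression. For $\omega\in\sphere$ and $v\in\Lambda^p$ let $a=\ee^{-\rmi\lambda\omega\cdot x}v$. The distorted plane wave is
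$$
 e_\lambda(\omega,v)=\chi a-(\Delta_p-\lambda^2)^{-1}(\Delta-\lambda^2)(\chi a).
$$
The form $\chi(e_\lambda(\omega,v)-a)$ is outgoing. Its far field is read off from the asymptotics of the free resolvent kernel. This gives the usual formula for the smooth kernel of $A_p(\lambda)$,
\begin{equation}\label{kernel}
 \big(A_p(\lambda)(\theta,\omega)v\big)\cdot w=-\frac{\rmi\lambda^{d-2}}{2(2\pi)^{d-1}}\int_{\R^d}(\Delta-\lambda^2)\big(\chi(a-e_\lambda(\omega,v))\big)\cdot\ee^{\rmi\lambda\theta\cdot x}w\,\der x .
\end{equation}

We use the following facts from \cite[Section 2 and Cor.~2.8]{SW1}. For every $s$ the family $A_p(\lambda)$, with values in $\mathcal B(L^2(\sphere),H^s(\sphere))$, is holomorphic for $\Im\lambda>0$ and near $\R\setminus\{0\}$. At zero it is holomorphic if $d$ is odd, and Hahn holomorphic if $d$ is even. The latter means that it has a convergent expansion in monomials $\lambda^\alpha(-\log\lambda)^{-\beta}$ in each fixed sector. Taking $s$ large, the same statements hold with values in the trace class. For $\lambda>0$ the operator $S_p(\lambda)$ is unitary.

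\subsection{The energy form}

Let $\calD^p_0$ be the space of all $U\in\calD^p$ that vanish on $\calO$. Since the boundary is smooth, this is the domain of $\overline\der_0$, with forms extended by zero. For $\lambda=|\lambda|\ee^{\rmi\vartheta}$ with $0<\vartheta<\pi$ define on $\calD^p$
$$
 Q_\lambda(U,W)=\int_{\R^d}\big(\der U\cdot\der W-\lambda^2\,U\cdot W\big)\der x,\qquad\|U\|_\lambda^2=\|\der U\|^2+|\lambda|^2\|U\|^2 .
$$
Then
\begin{equation}\label{coercive}
 |Q_\lambda(U,W)|\leq\|U\|_\lambda\|W\|_\lambda,\qquad \Im\big(-\ee^{-\rmi\vartheta}Q_\lambda(U,\overline U)\big)=\sin\vartheta\,\|U\|^2_\lambda .
\end{equation}
By the Lax-Milgram lemma, for each $a\in C^\infty(\R^d;\Lambda^p)$ there is a unique $U_a\in\calD^p$ with
$$
 U_a=a\ \text{ on }\calO,\qquad Q_\lambda(U_a,W)=0\ \text{ for all }W\in\calD_0^p .
$$
We define the symmetric bilinear form
$$
 \calE_\lambda(a,b)=Q_\lambda(U_a,U_b)=Q_\lambda(U_a,\psi b).
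$$
From \eqref{coercive} we get $\|U_a-\psi a\|_\lambda\leq\|\psi a\|_\lambda/\sin\vartheta$, and therefore
\begin{equation}\label{Ebound}
 |\calE_\lambda(a,b)|\leq\frac{2}{\sin\vartheta}\|\psi a\|_\lambda\|\psi b\|_\lambda .
\end{equation}

\begin{proposition}\label{ampenergy}
Let $\Im\lambda>0$, and suppose that $\iota_\omega v=0$ and $\iota_\theta w=0$. Then
$$
 \big(A^t_p(\lambda)(\theta,\omega)v\big)\cdot w=-\frac{\rmi\lambda^{d-2}}{2(2\pi)^{d-1}}\,\calE_\lambda\big(\ee^{-\rmi\lambda\omega\cdot x}v,\ \ee^{\rmi\lambda\theta\cdot x}w\big).
$$
\end{proposition}

\begin{proof}
Let $a=\ee^{-\rmi\lambda\omega\cdot x}v$ and $b=\ee^{\rmi\lambda\theta\cdot x}w$. Both are co-closed and are annihilated by $\Delta-\lambda^2$. In $M^\circ$ we have $\delta\der U_a=\lambda^2U_a$. Hence $\delta U_a=0$ and $(\Delta-\lambda^2)U_a=0$ in $M^\circ$.

Put $Z=(1-\chi)a-U_a\in\calD_0^p$. In $M^\circ$ the form $\delta\der Z$ is square integrable, and $\delta Z=\iota_{\nabla\chi}a$ belongs to $C_0^\infty(M^\circ)$. Thus $Z$ is in the domain of $\Delta_p$, and $(\Delta_p-\lambda^2)Z=-(\Delta-\lambda^2)(\chi a)$. It follows that
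$$
 e_\lambda(\omega,v)=\chi a+Z=a-U_a .
$$
The form $(\Delta-\lambda^2)(\chi U_a)$ is supported where $\psi=1$, and $(\Delta-\lambda^2)(\psi b)$ is supported where $\chi=1$. The integral in \eqref{kernel} therefore equals
$$
 \int(\Delta-\lambda^2)(\chi U_a)\cdot\psi b=\int U_a\cdot(\Delta-\lambda^2)(\psi b)=Q_\lambda(U_a,\psi b)+\int U_a\cdot\der\delta(\psi b).
$$
The last term vanishes, because $\delta(\psi b)\in C_0^\infty(M^\circ)$ and $\delta U_a=0$ in $M^\circ$.
\end{proof}

\section{Expansion near zero}\label{seczero}

In this section $1\leq p\leq d-1$. We approach zero along the imaginary axis, where the amplitude has the positivity property exploited by Lax and Phillips in the scalar case (\cite{LP}). For $\tau>0$ and real $a$ write
\begin{equation}\label{minimum}
 \calE_{\rmi\tau}(a)=\calE_{\rmi\tau}(a,a)=\min\big\{\|\der U\|^2+\tau^2\|U\|^2\;\big|\;U\in\calD^p,\ U=a\text{ on }\calO\big\}.
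\end{equation}

\begin{lemma}\label{static}
Let $v\in\Lambda^p$ be real and $\omega\in\sphere$. Then $\calE_{\rmi\tau}(v)\leq\tau^2\alpha_p(v)$, and
$$
 \lim_{\tau\to0_+}\tau^{-2}\calE_{\rmi\tau}(v)=\alpha_p(v),\qquad\lim_{\tau\to0_+}\calE_{\rmi\tau}\big((\omega\cdot x)v\big)=\gamma_{p+1}(\omega\wedge v).
$$
\end{lemma}

\begin{proof}
The inequality follows by restricting \eqref{minimum} to closed forms. Hence the minimisers $U_\tau$ for $a=v$ satisfy $\|U_\tau\|^2\leq\tau^{-2}\calE_{\rmi\tau}(v)\leq\alpha_p(v)$ and $\|\der U_\tau\|=O(\tau)$. Any weak limit point of $U_\tau$ as $\tau\to0$ is closed and equals $v$ on $\calO$. Its squared norm is therefore at least $\alpha_p(v)$, and weak lower semicontinuity gives the first limit.

The expression in \eqref{minimum} decreases to $\|\der U\|^2$ as $\tau\to0$. Interchanging the two infima shows that the second limit is the infimum of $\|\der U\|^2$ over all $U\in\calD^p$ that equal $(\omega\cdot x)v$ on $\calO$. This is $\gamma_{p+1}(\omega\wedge v)$, since $(\omega\cdot x)v$ is a primitive of $\omega\wedge v$.
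\end{proof}

\begin{proposition}\label{lowenergy}
As $\lambda\to0_+$ we have
$$
 \sigma_p(\lambda)=\frac d2\,\kappa_{d,p}\big(\overline\alpha_p-\overline\gamma_{p+1}\big)\lambda^d+o(\lambda^d).
$$
\end{proposition}

\begin{proof}
For $\tau\leq1$ the function $\calE_{\rmi\tau}(a)^{1/2}$ is a seminorm in $a$, bounded by $C\|a\|_{C^1(\supp\psi)}$. Let $a_+=\cosh(\tau\omega\cdot x)v$ and $a_-=\sinh(\tau\omega\cdot x)v$. Uniformly in $\omega$ and in real unit vectors $v$,
$$
 \calE_{\rmi\tau}(a_+)^{1/2}=\calE_{\rmi\tau}(v)^{1/2}+O(\tau^2),\qquad
 \calE_{\rmi\tau}(a_-)^{1/2}=\tau\,\calE_{\rmi\tau}\big((\omega\cdot x)v\big)^{1/2}+O(\tau^3).
$$
Both expressions are $O(\tau)$ by Lemma \ref{static}. By Proposition \ref{ampenergy} and the Cauchy-Schwarz inequality the kernel of $A_p^t(\rmi\tau)$ is uniformly $O(\tau^d)$, and so is its Hilbert-Schmidt norm. On the diagonal, symmetry of $\calE_{\rmi\tau}$ and Lemma \ref{static} give
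$$
 \tau^{-2}\calE_{\rmi\tau}\big(\ee^{\tau\omega\cdot x}v,\ee^{-\tau\omega\cdot x}v\big)=\tau^{-2}\big(\calE_{\rmi\tau}(a_+)-\calE_{\rmi\tau}(a_-)\big)\longrightarrow\alpha_p(v)-\gamma_{p+1}(\omega\wedge v).
$$
Now sum over a real orthonormal basis of $\ker\iota_\omega\subset\Lambda^p$. The limit becomes $\tr(\alpha_p\,\iota_\omega\varepsilon_\omega)-\tr(\gamma_{p+1}\,\varepsilon_\omega\iota_\omega)$. The spherical average of $\iota_\omega\varepsilon_\omega$ on $\Lambda^p$ is $\frac{d-p}{d}\id$, and that of $\varepsilon_\omega\iota_\omega$ on $\Lambda^{p+1}$ is $\frac{p+1}d\id$. Moreover,
$$
 \frac{d-p}d\binom dp=\frac{p+1}{d}\binom d{p+1}=\binom{d-1}p .
$$
For $\lambda=\rmi\tau$ we have $\tau^2=-\lambda^2$, and dominated convergence yields
\begin{equation}\label{traceA}
 \Tr A_p^t(\lambda)=\frac{\rmi\,|\sphere|}{2(2\pi)^{d-1}}\binom{d-1}p\big(\overline\alpha_p-\overline\gamma_{p+1}\big)\lambda^d+o(|\lambda|^d).
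\end{equation}

A non-zero holomorphic or Hahn holomorphic function is asymptotic at zero to the first term of its expansion (\cite[Section 2]{MS}). To leading order the size of this term does not depend on $\arg\lambda$. We apply this to $A_p^t$ and to the remainder in \eqref{traceA}. It follows that the Hilbert-Schmidt bound $O(|\lambda|^d)$ and \eqref{traceA} also hold as $\lambda\to0_+$ on the real axis. Hence $\log s_p(\lambda)=\Tr A_p^t(\lambda)+O(\lambda^{2d})$, and division by $2\pi\rmi$ proves the claim.
\end{proof}

\section{Polarisabilities in consecutive degrees}\label{secpol}

Again let $1\leq p\leq d-1$. We will build a trial potential for $\gamma_{p+1}$ out of the minimisers for $\alpha_p$.

\subsection{An algebraic inequality}

Define $\calL:\End(\Lambda^p)\to\End(\Lambda^{p+1})$ by
$$
 \calL T=\sum_{j=1}^d\varepsilon_j\,T\,\iota_j ,
$$
and let $|\cdot|$ denote the Hilbert-Schmidt norm.

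\begin{lemma}\label{algebra}
Let $\omega\in\sphere$ and suppose that $T\in\End(\Lambda^p)$ satisfies $\varepsilon_\omega T=0$. Then
$$
 |\calL T|^2\leq p(d-p)\,|T|^2 .
$$
If equality holds, then $T$ is a multiple of $\varepsilon_\omega\iota_\omega$.
\end{lemma}

\begin{proof}
The map $\calL$ is $O(d)$-equivariant, so we may take $\omega=e_d$. Index the standard bases by subsets of $\{1,\dots,d\}$. The hypothesis says that $T_{IJ}=0$ unless $d\in I$. We have
$$
 (\calL T)_{KL}=\sum_{j\in K\cap L}\pm\,T_{K\setminus j,\,L\setminus j},
$$
where all signs are positive if $K=L$. A term can be non-zero only if $d\in K$ and $j\neq d$, so at most $p$ terms are non-zero. A given entry $T_{IJ}$ occurs once for each $j\notin I\cup J$. By the Cauchy-Schwarz inequality
$$
 |\calL T|^2\leq p\sum_{I,J}\big(d-\#(I\cup J)\big)|T_{IJ}|^2\leq p(d-p)|T|^2 .
$$
Equality in the second step forces $T$ to be diagonal. Equality in the first step, for $K=L\ni d$, forces $T_{K\setminus j,K\setminus j}$ to be independent of $j\in K\setminus\{d\}$. Any two $p$-element sets containing $d$ are joined by a sequence of exchanges of single elements other than $d$. Hence $T_{II}$ takes the same value for all $I\ni d$.
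\end{proof}

\subsection{The comparison}

The forms admissible for $\alpha_p(v)$ make up a non-empty closed affine subspace of $L^2$. There is thus a unique minimiser, and it depends linearly on $v$. We write it as $x\mapsto F(x)v$ with $F\in L^2(\R^d;\End(\Lambda^p))$. Then
\begin{equation}\label{Fprop}
 F=\id\ \text{ on }\calO,\qquad\der(Fv)=0\ \text{ in }\R^d,\qquad\delta(Fv)=0\ \text{ in }M^\circ,\qquad\|F\|^2=\tr\alpha_p .
\end{equation}
The third property is the Euler-Lagrange equation for the variations $\der W$ with $W\in C_0^\infty(M^\circ)$.

\begin{proposition}\label{step}
We have $(p+1)\overline\gamma_{p+1}\leq p\,\overline\alpha_p$. If equality holds, then $\calO$ is an isotropic Eshelby inclusion.
\end{proposition}

\begin{proof}
For real $w\in\Lambda^{p+1}$ consider the $p$-form
$$
 U(x)=\frac1{p+1}F(x)\,\iota_xw=\frac1{p+1}\sum_{j=1}^dx_j\,F(x)\iota_jw .
$$
By \eqref{Fprop} it equals $\frac1{p+1}\iota_xw$ on $\calO$, and $\der U=\frac1{p+1}(\calL F)w$. Let $\eta\in C_0^\infty(\R^d)$ equal one on the unit ball and put $\eta_R(x)=\eta(x/R)$. For large $R$ the form $\eta_RU$ is admissible for $\gamma_{p+1}(w)$. The form $\der\eta_R\wedge U$ vanishes for $|x|<R$ and is pointwise bounded by $C|F|$, so it tends to zero in $L^2$. Therefore $\gamma_{p+1}(w)\leq\|\der U\|^2$.

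The Fourier transform of $F$ satisfies $\varepsilon_\xi\hat F(\xi)=0$ for almost all $\xi$. Summing over an orthonormal basis of $\Lambda^{p+1}$ and using Plancherel's theorem and Lemma \ref{algebra}, we obtain
$$
 \tr\gamma_{p+1}\leq\frac{\|\calL F\|^2}{(p+1)^2}\leq\frac{p(d-p)}{(p+1)^2}\,\tr\alpha_p .
$$
Since $\binom d{p+1}=\frac{d-p}{p+1}\binom dp$, this is the claimed inequality.

Suppose that equality holds. By Lemma \ref{algebra}, for almost all $\xi$,
$$
 \hat F(\xi)=\hat f(\xi)\,\frac{\varepsilon_\xi\iota_\xi}{|\xi|^2},\qquad\text{where}\quad f=\binom{d-1}{p-1}^{-1}\tr F\in L^2(\R^d).
$$
On $\calO$ we have $f=d/p$. The identity $\iota_\xi\varepsilon_\xi\iota_\xi=|\xi|^2\iota_\xi$ gives $\delta(Fv)=-\iota_{\nabla f}v$ for all $v$. By \eqref{Fprop} the function $f$ is therefore constant on the connected set $M^\circ$. It is square integrable, so it vanishes there. Hence $f=\frac dp1_\calO$ and
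$$
 F=\frac dp\sum_{i,j}(\partial_i\partial_j\phi)\,\varepsilon_i\iota_j .
$$
Diagonalise $\Hess\phi$ at a point of $\calO$. The condition $F=\id$ says that any $p$ of its eigenvalues add up to $p/d$. As $1\leq p\leq d-1$, all eigenvalues equal $1/d$.
\end{proof}

\begin{lemma}\label{converse}
If $\calO$ is an isotropic Eshelby inclusion, then $\overline\alpha_1\leq d\,|\calO|$.
\end{lemma}

\begin{proof}
The one-form $d\cdot\der(\partial_j\phi)$ is admissible for $\alpha_1(e_j)$. By Plancherel's theorem $\tr\alpha_1\leq d^2\|\Hess\phi\|^2=d^2\|1_\calO\|^2=d^2|\calO|$.
\end{proof}

\subsection{Geometry of the extremal obstacles}

The next proof applies the maximum principle to second derivatives of the potential, a device familiar from the obstacle problem (see \cite{FS}).

\begin{proposition}\label{convex}
Every component of an isotropic Eshelby inclusion is convex, and its boundary has positive definite second fundamental form.
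\end{proposition}

\begin{proof}
The gradient $\nabla\phi$ is continuous on $\R^d$, affine on each component of $\calO$, and harmonic in $M^\circ$. By boundary regularity for the Dirichlet problem $\phi|_M$ is smooth up to the boundary. Consider the boundary value from $M$ of $\Hess\phi-\frac1d\id$. This matrix is symmetric, annihilates tangent vectors, and has trace $-1$. Therefore
\begin{equation}\label{hessbdry}
 \Hess(\phi|_M)=\tfrac1d\,\id-\nu\otimes\nu\quad\text{on }\partial\calO .
\end{equation}
Fix $x_0\in\partial\calO$ and a unit tangent vector $e$ at $x_0$, and let $\nu_0=\nu(x_0)$. The function $h=\partial_e^2\phi$ is harmonic in $M^\circ$ and vanishes at infinity. Its boundary values are $\frac1d-(\nu\cdot e)^2$. It is thus non-constant and attains its maximum over $M$ at $x_0$. Hopf's lemma gives $\partial_{\nu_0}h(x_0)<0$. On the other hand, \eqref{hessbdry} may be differentiated at $x_0$ in the direction $e$, which gives
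$$
 \partial_{\nu_0}h(x_0)=\partial_e\big(\Hess\phi(e,\nu_0)\big)=-\partial_e\big((\nu\cdot e)(\nu\cdot\nu_0)\big)=-(\partial_e\nu)\cdot e .
$$
Hence the second fundamental form is positive definite. By Hadamard's theorem each component of $\partial\calO$ bounds a convex body with outer normal $\nu$. The connected set $M^\circ$ lies outside each of these bodies. Their interiors are therefore the components of $\calO$.
\end{proof}

\begin{corollary}\label{isball}
Let $\calO$ be an isotropic Eshelby inclusion and $B$ a ball. If $|\calO|=|B|$ and $\int_{\partial\calO}H=\int_{\partial B}H$, then $\calO$ is a translate of $B$.
\end{corollary}

\begin{proof}
Let $R$ be the radius of $B$. Let $\calO_1,\dots,\calO_N$ be the components of $\calO$, and let $r_k$ be the radius of a ball of volume $|\calO_k|$. Then $\sum_kr_k^d=R^d$. The $\calO_k$ are convex, so the Alexandrov-Fenchel inequalities (\cite[Chapter 7]{Schn}) give
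$$
 \int_{\partial\calO_k}H\geq(d-1)|\sphere|\,r_k^{d-2},
$$
with equality only for balls. Since $r_k\leq R$ we obtain
$$
 R^{d-2}\geq\sum_kr_k^{d-2}\geq R^{-2}\sum_kr_k^d=R^{d-2}.
$$
Equality in the second step means $N=1$. Equality in the first then means that $\calO$ is a ball.
\end{proof}

\section{The Birman-Krein formula and heat invariants}\label{secheat}

For an even Schwartz function $f$ let $k_f$ be the kernel of $f(\Delta_q^{1/2})$, and let $k_f^0$ be the corresponding kernel on $\R^d$. Define
$$
 T_q(f)=\lim_{R\to\infty}\Big(\int_{M\cap\{|x|<R\}}\tr k_f(x,x)\,\der x-\int_{\{|x|<R\}}\tr k^0_f(x,x)\,\der x\Big).
$$
By \cite[Theorem 6.1 and Appendix B]{SW1} this limit exists and is a tempered distribution in $f$, and for even $f\in C_0^\infty(\R)$
\begin{equation}\label{BK}
 T_q(f)=\beta_qf(0)+\int_0^\infty f(\lambda)\,\big(\sigma_q'+\sigma_{q-1}'\big)(\lambda)\,\der\lambda,\qquad\beta_q=\dim\ker\Delta_q .
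\end{equation}
For $q<d$ the kernel of $\Delta_q$ is isomorphic to the $q$-th cohomology of $M^\circ$ with compact supports (\cite{Car}, see also \cite[Section 1.1]{SW1}). If $d=3$ and $\calO$ has $N$ components and total genus $g$, this gives
\begin{equation}\label{betti}
 \beta_0=0,\qquad\beta_1=N,\qquad\beta_2=g .
\end{equation}
We put
$$
 K_q(t)=T_q(\ee^{-t\lambda^2}),\qquad\Theta_p(t)=\sum_{q=0}^p(-1)^{p-q}K_q(t).
$$
As usual, $\binom nk=0$ unless $0\leq k\leq n$.

\begin{proposition}\label{heat}
As $t\to0_+$,
\begin{align*}
 (4\pi t)^{\frac d2}K_q(t)=&-\binom dq|\calO|+\frac{\sqrt{\pi t}}2\Big[\binom{d-1}{q-1}-\binom{d-1}q\Big]|\partial\calO|\\
 &-\frac t3\Big[\binom dq-6\binom{d-2}{q-1}\Big]\int_{\partial\calO}H+O(t^{3/2}),\\
 (4\pi t)^{\frac d2}\Theta_p(t)=&-\binom{d-1}p|\calO|+\frac{\sqrt{\pi t}}2\Big[\binom{d-2}{p-1}-\binom{d-2}p\Big]|\partial\calO|\\
 &-\frac t3\Big[\binom{d-1}p-6\binom{d-3}{p-1}\Big]\int_{\partial\calO}H+O(t^{3/2}).
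\end{align*}
If $d=3$, the constant term in the asymptotic expansion of $\Theta_1(t)$ is
\begin{equation}\label{a3}
 \frac3{256\pi}\int_{\partial\calO}H^2+\frac7{16}(N-g).
\end{equation}
\end{proposition}

\begin{proof}
Embed a large ball containing $\overline\calO$ in a flat torus $\mathbb T$. Up to an error $O(t^\infty)$ in Schwartz space, $\ee^{-t\lambda^2}$ is an even function whose Fourier transform is supported in $[-1,1]$. By finite propagation speed $K_q(t)$ is therefore, modulo $O(t^\infty)$, the heat trace on $q$-forms of $X=\mathbb T\setminus\calO$ minus that of $\mathbb T$.

Relative boundary conditions have the mixed form $\Pi_-u=0$, $(\nabla_\nu+\mathcal S)\Pi_+u=0$. For such conditions on a flat bundle of rank $r$ over a flat compact manifold, Branson and Gilkey (\cite{BG}) show that $(4\pi t)^{d/2}$ times the heat trace equals
$$
 r|X|+\frac{\sqrt{\pi t}}2\int_{\partial X}\tr(\Pi_+-\Pi_-)+\frac t3\int_{\partial X}\big(rH_X+6\tr\mathcal S\big)+O(t^{3/2}).
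$$
In our case $r=\binom dq$, and the mean curvature of $\partial X$ is $H_X=-H$. The projections $\Pi_+$ and $\Pi_-$ onto the normal and tangential forms have ranks $\binom{d-1}{q-1}$ and $\binom{d-1}q$. In a frame of principal directions with principal curvatures $k_a$, the endomorphism $\mathcal S$ multiplies $\nu\wedge e_I$ by $\sum_{a\notin I}k_a$. Thus $\tr\mathcal S=\binom{d-2}{q-1}H$, and the first expansion follows. The second follows from the identity $\sum_{q\leq p}(-1)^{p-q}\binom nq=\binom{n-1}p$.

For $d=3$ the constant terms of the heat traces on one-forms and on functions differ by $\frac1{256\pi}\int_{\partial X}(3H^2+28k_1k_2)$, by \cite[Section 2]{BGH}. The Gauss-Bonnet theorem turns this into \eqref{a3}.
\end{proof}

Subtracting $\beta_1=N$ from \eqref{a3} gives the quantity \eqref{mixed} of the introduction.

\begin{lemma}\label{compare}
Let $\calO,\calO'$ be obstacles with $\sigma_p^\calO(\lambda)-\sigma_p^{\calO'}(\lambda)=b\lambda^d$ for a constant $b$. Then
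$$
 \Theta_p^\calO(t)-\Theta_p^{\calO'}(t)=\Gamma(\tfrac d2+1)\,b\,t^{-\frac d2}+\sum_{q=0}^p(-1)^{p-q}\big(\beta_q^\calO-\beta_q^{\calO'}\big),
$$
and $b=-\kappa_{d,p}(|\calO|-|\calO'|)$. Similarly, if $\sigma_q+\sigma_{q-1}$ is the same for $\calO$ and $\calO'$, then $K_q^\calO-K_q^{\calO'}$ is constant.
\end{lemma}

\begin{proof}
Take the alternating sum of \eqref{BK} over $q\leq p$ and subtract the results for the two obstacles. The right hand side becomes a multiple of $f(0)$ plus $b\,d\int_0^\infty f(\lambda)\lambda^{d-1}\der\lambda$. Both sides are now tempered, so the identity extends to $f=\ee^{-t\lambda^2}$. The value of $b$ follows by comparison with Proposition \ref{heat}. The last statement is obtained in the same way from \eqref{BK} for a single $q$.
\end{proof}

\section{Resonances and the scattering phase}\label{secres}

In this section $d$ is odd and $1\leq p\leq d-1$. Then $s_p$ is holomorphic near the closed upper half plane. Unitarity and analytic continuation give $s_p(\lambda)\overline{s_p(\overline\lambda)}=1$. In particular $|s_p|=1$ on $\R$, and the zeros of $s_p$ are the complex conjugates of its poles. We follow the strategy used for scalar waves in \cite{HZ,Chr}. The singular value estimate below is of the standard type (\cite[Chapter 3]{DZ}).

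\begin{lemma}\label{growth}
For $r\geq1$ we have $\int_0^\pi\big|\log|s_p(r\ee^{\rmi\vartheta})|\big|\sin\vartheta\,\der\vartheta\leq Cr^d$.
\end{lemma}

\begin{proof}
Let $\lambda=r\ee^{\rmi\vartheta}$. In Proposition \ref{ampenergy} replace $\ee^{-\rmi\lambda\omega\cdot x}$ by the sum of the terms of degree less than $n$ in its Taylor series. The resulting operator has rank at most $Cn^{d-1}$. Since $\sum_{k\geq n}y^k/k!\leq\ee^{\ee y-n}$ for $y\geq0$, the estimate \eqref{Ebound} shows that it differs from $A_p^t(\lambda)$ in norm by at most $L\ee^{-n}$, where $L=C\ee^{Cr}/\sin\vartheta$. We may assume $L\geq\ee$. The singular values of $A_p^t(\lambda)$ thus satisfy $\mu_j\leq CL\exp(-j^{1/(d-1)}/C)$, and Weyl's inequality gives
$$
 \log|s_p(\lambda)|\leq\sum_j\log(1+\mu_j)\leq C(\log L)^d\leq C'\Big(r+\log\frac1{\sin\vartheta}\Big)^d .
$$
This proves the bound for the positive part of $\log|s_p|$. The function $\log|s_p|$ vanishes on $\R$. By Carleman's formula (\cite[Lecture 24]{Lev}) the quantity $r^{-1}\int_0^\pi\log|s_p(r\ee^{\rmi\vartheta})|\sin\vartheta\,\der\vartheta$ is therefore non-decreasing in $r$, and so bounded below for $r\geq1$. This gives the bound for the negative part.
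\end{proof}

\begin{proposition}\label{isopolar}
If $\calO$ and $\calO'$ have the same non-zero resonances in degree $p$, then $\sigma_p^\calO(\lambda)-\sigma_p^{\calO'}(\lambda)=b\lambda^d$ for a real constant $b$.
\end{proposition}

\begin{proof}
The quotient $s_p^\calO/s_p^{\calO'}$ is entire and has no zeros. It therefore equals $\ee^{2\pi\rmi G}$, where $G(\lambda)=\sum_kG_k\lambda^k$ is entire and agrees with $\sigma_p^\calO-\sigma_p^{\calO'}$ on $[0,\infty)$. The coefficients $G_k$ are real, so for $k\geq1$
$$
 G_kr^k=\frac2\pi\int_0^\pi\Im G(r\ee^{\rmi\vartheta})\sin k\vartheta\,\der\vartheta .
$$
We have $2\pi\Im G=\log|s_p^{\calO'}|-\log|s_p^\calO|$ and $|\sin k\vartheta|\leq k\sin\vartheta$. Lemma \ref{growth} now implies $G_k=0$ for $k>d$. Proposition \ref{lowenergy} implies $G_k=0$ for $k<d$.
\end{proof}

\section{Proofs of the main theorems}\label{secproofs}

\noindent
{\sl Proof of Theorem \ref{mainchain}:} The chain follows from Proposition \ref{step}, together with $\gamma_q\geq\alpha_q$ and $\overline\alpha_d=|\calO|$. The first statement on equality is part of Proposition \ref{step}. The second follows from Lemma \ref{converse}, which bounds the first term of the chain by the last. \qed

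\medskip
\noindent
{\sl Proof of Theorem \ref{mainlow}:} The formula for $m_p$ is Proposition \ref{lowenergy}. By Theorem \ref{mainchain},
$$
 \overline\alpha_p-\overline\gamma_{p+1}\geq\frac{\overline\alpha_p}{p+1}\geq\frac{d\,|\calO|}{p(p+1)} .
$$
Equality in the first step forces $\calO$ to be an isotropic Eshelby inclusion, and for such an inclusion both steps are equalities. Strict convexity of the components is Proposition \ref{convex}. \qed

\medskip
\noindent
{\sl Proof of Theorem \ref{mainrigid}:} Suppose first that $\sigma_p^\calO=\sigma_p^B$. By Lemma \ref{compare} the difference $\Theta_p^\calO-\Theta_p^B$ is constant. Since $d\geq3$, the three terms displayed in Proposition \ref{heat} agree for $\calO$ and $B$. In particular $|\calO|=|B|$.

If $d\neq2p+1$, the coefficient of $|\partial\calO|$ is non-zero. Then $|\partial\calO|=|\partial B|$, and the isoperimetric inequality shows that $\calO$ is a translate of $B$.

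If $d=2p+1$, then $1\leq p\leq d-1$, and the bracket multiplying $\int H$ is
\begin{equation}\label{nonzero}
 \binom{2p}p-6\binom{2p-2}{p-1}=-\Big(2+\frac2p\Big)\binom{2p-2}{p-1}\neq0 .
\end{equation}
Hence $\int_{\partial\calO}H=\int_{\partial B}H$. We also have $m_p(\calO)=m_p(B)$. The ball gives equality in Theorem \ref{mainlow} and the volumes agree, so $\calO$ gives equality as well. It is therefore an isotropic Eshelby inclusion, and Corollary \ref{isball} shows that it is a translate of $B$.

Suppose now that $\sigma_q+\sigma_{q-1}$ is the same for $\calO$ and $B$. We argue in the same way with $K_q$ in place of $\Theta_p$. The volumes agree, and if $d\neq2q$ so do the areas. If $d=2q$, then \eqref{nonzero} with $q$ in place of $p$ shows that the integrals of $H$ agree. In this case $2\leq q\leq d-1$, so Theorem \ref{mainlow} applies in both degrees $q$ and $q-1$. It gives $m_q(\calO)\geq m_q(B)$ and $m_{q-1}(\calO)\geq m_{q-1}(B)$. The sums are equal, so both inequalities are equalities, and Corollary \ref{isball} applies again. \qed

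\medskip
\noindent
{\sl Proof of Theorem \ref{mainres}:} By Proposition \ref{isopolar} and Lemma \ref{compare},
$$
 \sigma_p^\calO(\lambda)-\sigma_p^B(\lambda)=-\kappa_{d,p}\big(|\calO|-|B|\big)\lambda^d .
$$
Divide by $\lambda^d$ and let $\lambda\to0$. With $c=1+\frac{d^2}{2p(p+1)}$, Theorem \ref{mainlow} gives
$$
 c\,\kappa_{d,p}|\calO|\leq m_p(\calO)+\kappa_{d,p}|\calO|=m_p(B)+\kappa_{d,p}|B|=c\,\kappa_{d,p}|B| .
$$
Thus $|\calO|\leq|B|$. If the volumes are equal, then $\sigma_p^\calO=\sigma_p^B$ and Theorem \ref{mainrigid} applies.

For the second statement, \eqref{betti} shows that the multiplicity of zero is $N+g$, which equals one for the ball. Hence $N=1$ and $g=0$. By Lemma \ref{compare} the constant terms \eqref{a3} then agree, so $\int_{\partial\calO}H^2=16\pi$. By the Gauss-Bonnet theorem
$$
 \int_{\partial\calO}(k_1-k_2)^2=\int_{\partial\calO}H^2-16\pi=0 .
$$
The surface $\partial\calO$ is therefore connected and totally umbilic, so it is a round sphere. The coefficients of $t^{-1/2}$ in $\Theta_1^\calO$ and $\Theta_1^B$ also agree. This fixes $\int H$ and hence the radius. \qed

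\begin{thebibliography}{99}

\bibitem{BB} R. Balian and C. Bloch. Distribution of eigenfrequencies for the wave equation in a finite domain. II. Electromagnetic field. Riemannian spaces. {\em Ann. Physics}, 64:271--307, 1971.

\bibitem{BGH} F. Bernasconi, G. M. Graf, and D. Hasler. The heat kernel expansion for the electromagnetic field in a cavity. {\em Ann. Henri Poincar\'e}, 4:1001--1013, 2003.

\bibitem{BG} T. P. Branson and P. B. Gilkey. The asymptotics of the Laplacian on a manifold with boundary. {\em Comm. Partial Differential Equations}, 15:245--272, 1990.

\bibitem{Car} G. Carron. $L^2$-cohomology of manifolds with flat ends. {\em Geom. Funct. Anal.}, 13:366--395, 2003.

\bibitem{Chr} T. J. Christiansen. Resonances and balls in obstacle scattering with Neumann boundary conditions. {\em Inverse Probl. Imaging}, 2:335--340, 2008.

\bibitem{DH} K. Datchev and H. Hezari. Inverse problems in spectral geometry. In {\em Inverse problems and applications: Inside Out II}, MSRI Publ. 60. Cambridge University Press, 2013.

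\bibitem{DZ} S. Dyatlov and M. Zworski. {\em Mathematical theory of scattering resonances}. American Mathematical Society, 2019.

\bibitem{FS} A. Friedman and M. Sakai. A characterization of null quadrature domains in $\R^N$. {\em Indiana Univ. Math. J.}, 35:607--610, 1986.

\bibitem{HS} Z. Hashin and S. Shtrikman. A variational approach to the theory of the effective magnetic permeability of multiphase materials. {\em J. Appl. Phys.}, 33:3125--3131, 1962.

\bibitem{HZ} A. Hassell and M. Zworski. Resonant rigidity of $S^2$. {\em J. Funct. Anal.}, 169:604--609, 1999.

\bibitem{Kac} M. Kac. Can one hear the shape of a drum? {\em Amer. Math. Monthly}, 73(4, part II):1--23, 1966.

\bibitem{KM} H. Kang and G. W. Milton. Solutions to the P\'olya-Szeg\H{o} conjecture and the weak Eshelby conjecture. {\em Arch. Ration. Mech. Anal.}, 188:93--116, 2008.

\bibitem{LP} P. D. Lax and R. S. Phillips. Decaying modes for the wave equation in the exterior of an obstacle. {\em Comm. Pure Appl. Math.}, 22:737--787, 1969.

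\bibitem{Lev} B. Ya. Levin. {\em Lectures on entire functions}. American Mathematical Society, 1996.

\bibitem{Liu} L. P. Liu. Solutions to the Eshelby conjectures. {\em Proc. R. Soc. A}, 464:573--594, 2008.

\bibitem{MS} J. M\"uller and A. Strohmaier. The theory of Hahn-meromorphic functions, a holomorphic Fredholm theorem, and its applications. {\em Anal. PDE}, 7:745--770, 2014.

\bibitem{PP} L. E. Payne and G. A. Philippin. Isoperimetric inequalities for polarization and virtual mass. {\em J. Analyse Math.}, 47:255--267, 1986.

\bibitem{Sch} M. Schiffer. Sur la polarisation et la masse virtuelle. {\em C. R. Acad. Sci. Paris}, 244:3118--3121, 1957.

\bibitem{SS} M. Schiffer and G. Szeg\H{o}. Virtual mass and polarization. {\em Trans. Amer. Math. Soc.}, 67:130--205, 1949.

\bibitem{Schn} R. Schneider. {\em Convex bodies: the Brunn-Minkowski theory}. Second edition. Cambridge University Press, 2014.

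\bibitem{SW1} A. Strohmaier and A. Waters. Geometric and obstacle scattering at low energy. {\em Comm. Partial Differential Equations}, 45:1451--1511, 2020.

\bibitem{SW2} A. Strohmaier and A. Waters. The Birman-Krein formula for differential forms and electromagnetic scattering. {\em Bull. Sci. Math.}, 179, 2022. arXiv:2104.13589.

\bibitem{Zel} S. Zelditch. The inverse resonance problem for $\mathbb Z_2$-symmetric analytic obstacles in the plane. arXiv:math/0202075.

\end{thebibliography}

\end{document}
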